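# Physics implications of nuclear polarization for reactor CEνNS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reactor determinations of the weak mixing angle depend on the quenching function and on the antineutrino flux. We show that both dependences disappear for polarized nuclei of spin $J\ge1$. At leading order in the nuclear recoil, one ratio of three counting rates gives the weak charge, with its sign, for any flux and any detector response. Lower spins admit no such ratio, but for $J=1/2$ we derive a sum rule that needs only the logarithmic slope of the quenching function. The projected errors on $\sin^2\theta_W$ are $0.007$ for $^{11}$B and $0.0024$ for $^3$He, against $0.022$ in the best reactor measurement. The method is insensitive to unitarity violation and removes the second solution for vector nonstandard interactions.

## I. Introduction

Coherent elastic neutrino-nucleus scattering (CEνNS), predicted by Freedman [1] and first seen by COHERENT [2], measures the nuclear weak charge at low momentum transfer. At reactors the recoils lie close to the detector threshold. The result then depends strongly on the quenching factor (QF), which converts recoil energy into ionization.

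Majumdar, Papoulias, Srivastava and Valle [3] quantified this dependence with the Dresden-II data [4]. They found $\sin^2\theta_W=0.236^{+0.048}_{-0.058}$ with the iron-filter QF and $0.321^{+0.075}_{-0.094}$ with the photoneutron QF. They also constrained unitarity violation and neutrino generalized interactions (NGIs), for which the vector couplings fall in two separate bands.

The best reactor result now comes from CONUS+, which sees a lower rate than Dresden-II and obtains $\sin^2\theta_W=0.226\pm0.022$ [5]. The detector response remains the main obstacle: the energy scale and the QF contribute 8.0% and 7.5% to the predicted rate. Recent combined fits [6, 7] and percent-level forecasts [8, 9] also take the flux and the response as inputs. The degeneracy between quenching and new physics was studied in Refs. [10, 11]. Arrays of isotopically enriched detectors [12] cancel the flux, but they compare different recoil spectra in different detectors.

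Here we remove both inputs by measuring the weak charge against the axial charge of the same nucleus. The two interfere when the nucleus is polarized, and the interference has the same kinematic factor as the coherent rate. Polarization ratios have long been used to separate form factors in electron scattering [13]. The polarized neutrino cross section for spin 1/2 was used in Ref. [14] to reduce solar backgrounds in dark matter searches. To our knowledge, the response-independent determination and the sum rule given below are new.

No polarized CEνNS detector exists, so we report no new measurement. The identities are derived in full, and the numerical errors are projections.

Section II gives the polarized cross section within and beyond the Standard Model (SM). Section III derives the identities and their statistical errors, and Sec. IV concludes. Corrections and numerical inputs are collected in the Appendix.

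## II. Theoretical Framework

### A. Polarized CEνNS within the SM

Consider a nucleus with $Z$ protons, $N$ neutrons, mass $M$ and spin $J$. The neutral-current Lagrangian is

$$\mathscr L=-\frac{G_F}{\sqrt2}\,[\bar\nu\gamma^\mu(1-\gamma_5)\nu]\sum_q\bar q\gamma_\mu(g_V^q-g_A^q\gamma_5)q .\tag{1}$$

We work at leading order in $E_\nu/m_p$ and in the momentum transfer times the nuclear radius. The time component of the hadronic current then reduces to the weak charge

$$Q_W=\tfrac12(Z-N)-2Z\sin^2\theta_W .\tag{2}$$

By the Wigner–Eckart theorem the space components reduce to $-b\,\mathbf J$. We write $b=a/J$, where $a$ is the axial charge of the state with $m=J$. In the one-body approximation $a=\langle\sum_i g_A^i\sigma_z^i\rangle$, with $g_A^{p,n}=(\pm g_A-\Delta s)/2$. Two-body currents change only the value of $a$.

Quantize the spin along the direction of the incoming antineutrino. Its helicity spinors before and after scattering are $\xi=(1,0)$ and $\xi'=(\cos\frac\theta2,\,e^{i\phi}\sin\frac\theta2)$. The amplitude is proportional to

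$$\xi'^\dagger(Q_W+b\,\boldsymbol\sigma\!\cdot\!\mathbf J)\,\xi\,|m\rangle=\cos\tfrac\theta2\,(Q_W+bm)|m\rangle+e^{-i\phi}\sin\tfrac\theta2\;b\,J_+|m\rangle .\tag{3}$$

The two final nuclear states are orthogonal. For recoil energy $T$, define $x=\sin^2\frac\theta2=MT/2E_\nu^2$. Then

$$\frac{d\sigma_m}{dT}=\frac{G_F^2M}{\pi}\Big[(1-x)(Q_W+bm)^2+x\,b^2(J-m)(J+m+1)\Big].\tag{4}$$

Averaging over $m$ gives the usual unpolarized result, with the bracket equal to $Q_W^2(1-x)+\frac13b^2J(J+1)(1+x)$.

#### Implications for the weak mixing angle

Polarized rates measure the ratio $\lambda=Q_W/b$, from which

$$\sin^2\theta_W=\frac{Z-N-2b\lambda}{4Z}.\tag{5}$$

For mirror nuclei, $\beta$ decay fixes the isovector part of $b$. The isoscalar part is proportional to $\Delta s$ and is a few percent of the total.

### B. Violation of lepton unitarity

A nonunitary mixing matrix modifies the neutrino vertices and the extraction of $G_F$, but leaves the quark current unchanged [3, 15]. It therefore multiplies Eq. (4) by a factor independent of $m$. The same holds for oscillations into light sterile states. Both effects can be absorbed into the flux, which we leave arbitrary.

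### C. Neutrino generalized interactions

In the notation of Ref. [3], a flavor-diagonal vector NGI replaces $Q_W$ by $Q_W+C_V/2$. Unpolarized rates cannot detect a reversal of the sign of this combination, which is why two bands are allowed.

Scalar and flavor-changing vector NGIs lead to different final neutrino states. They do not interfere with Eq. (3), and they add terms independent of $m$. We assume that axial and tensor NGIs are absent.

## III. Results

### A. Event rates for an arbitrary detector response

Let $\epsilon$ be the probability that a recoil is recorded in a chosen bin. It may be any function of the energy, direction and position of the recoil. It thus includes quenching, its fluctuations, the energy scale, noise and trigger efficiency. For an arbitrary flux $\Phi(E_\nu)$, define

$$\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=t_{\rm run}N_{\rm target}\frac{G_F^2M}{\pi}\int dE_\nu\,\Phi\int dT\,\langle\epsilon\rangle\begin{pmatrix}1-x\\ x\end{pmatrix},\tag{6}$$

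where $\langle\epsilon\rangle$ is averaged over azimuth and position. The expected number of events from substate $m$ is

$$R_m=\alpha\,(Q_W+bm)^2+\beta\,b^2(J-m)(J+m+1).\tag{7}$$

We assume that the signal comes from one isotope and that backgrounds have been subtracted. We also assume that $\Phi$ and $\epsilon$ stay the same when the spin populations are changed.

#### Spinless targets

We first show that more data of the present kind cannot remove the QF dependence, even if the flux is known exactly. Suppose that the ionization $y$ is an increasing function of $T$, with inverse $T(y)$. The number of events above $y$ is $Q_W^2F(T(y))$, where $F$ decreases continuously to zero. For any $|Q_W'|>|Q_W|$, define

$$T'(y)=F^{-1}\!\left[\frac{Q_W^2}{Q_W'^2}\,F(T(y))\right]>T(y).\tag{8}$$

This describes a monotonic response with a lower yield. Together with $Q'_W$ it reproduces the spectrum at every $y>0$, and hence also after smearing. Since $|Q_W|$ grows with $\sin^2\theta_W$, no exposure gives an upper limit on the angle without information on the QF.

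#### Spin $J\ge1$

The coefficient of $\beta$ in Eq. (7) vanishes for $m=J$. It takes the same value, $2Jb^2$, for $m=J-1$ and $m=-J$. Therefore

$$R_J=\alpha\,(Q_W+bJ)^2,\qquad R_{J-1}-R_{-J}=\alpha\,(2J-1)\,b\,(2Q_W-b).\tag{9}$$

Dividing the two equations gives our main result,

$$\boxed{\;\mathcal A\equiv\frac{R_{J-1}-R_{-J}}{R_J}=\frac{(2J-1)(2\lambda-1)}{(\lambda+J)^2}\;}\tag{10}$$

The right-hand side contains neither the flux nor the response. Equation (10) holds in each bin and in any sum of bins, so its constancy across the spectrum is a test of the assumptions.

Solving the quadratic equation gives

$$\lambda=-J+\frac{2J-1}{\mathcal A}\left[1+\sqrt{1-\frac{2J+1}{2J-1}\,\mathcal A}\,\right].\tag{11}$$

The other root lies in $-J<\lambda<J+1$, where the weak charge is no larger than about the axial charge. For $^{11}$B, Eq. (2) and Table I give $\lambda<-2.4$ for every $\sin^2\theta_W\ge0$, so this root is excluded. Equations (5) and (11) then determine the weak mixing angle uniquely.

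Pure substates are not required. By Eq. (7), any set of populations gives the rate

$$R=c_0+c_1\langle m\rangle+c_2\langle m^2\rangle .$$

Three settings whose points $(\langle m\rangle,\langle m^2\rangle)$ are not collinear determine the three coefficients. The two polarization directions together with an unpolarized run are one such choice. In terms of the coefficients,

$$\mathcal A=\frac{(2J-1)(c_1-c_2)}{c_0+Jc_1+J^2c_2}.\tag{12}$$

#### Spin $J=1/2$

Writing $\rho=Q_W/a$, the two rates are

$$R_+=a^2(\rho+1)^2\alpha,\qquad R_-=a^2\left[(\rho-1)^2\alpha+4\beta\right].\tag{13}$$

Without further assumptions these do not determine $\rho$. Indeed, any $\rho$ with $(\rho-1)^2/(\rho+1)^2<R_-/R_+$ in all bins fits the data with positive $\alpha$ and $\beta$. Any such values can be realized by a sufficiently strong monoenergetic source, with a response that selects recoils near $x=\beta/(\alpha+\beta)$ for each bin. The condition $J\ge1$ is therefore necessary as well as sufficient.

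A weak assumption on the response is enough to recover $\rho$. Let $\alpha(T)$ and $\beta(T)$ be the integrands of Eq. (6) per unit recoil energy, before the response is applied. The factor $1-x$ vanishes at the minimum neutrino energy, and $T\,\partial x/\partial T=x$. Hence, for any flux,

$$\beta(T)=-T\,\frac{d\alpha}{dT}.\tag{14}$$

Suppose that the measured signal is $y=\zeta\,Y(T)$. Here $\zeta>0$ is a random factor whose distribution is arbitrary but independent of $T$. Let $\gamma=d\ln Y/d\ln T$, and let the efficiency be unity above a threshold $y_1$.

For a weight $w(y)$ we have $T\,\partial_Tw=\gamma\,y\,w'$. Integrating Eq. (14) by parts gives

$$\int dT\,\beta\,\langle w\rangle_\zeta=\int dT\,\alpha\,\langle w+\gamma\,y\,w'\rangle_\zeta .\tag{15}$$

For constant $\gamma$, choose $w=1-(y_1/y)^{1/\gamma}$ above threshold and $w=0$ below it. Then $w+\gamma yw'=1$ above threshold.

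Let $W_\pm$ be the sum of $w$ over the events of each orientation. Let $N_+$ be the number of $m=+1/2$ events above threshold. Equations (13) and (15) give the sum rule

$$\boxed{\;\frac{W_-}{N_+}=\frac{\omega\,(\rho-1)^2+4}{(\rho+1)^2},\qquad \omega=\frac{W_+}{N_+}\;}\tag{16}$$

It is independent of the flux, of the normalization of the QF and of the distribution of $\zeta$.

The derivative of the right-hand side has the sign of $\omega(\rho-1)-2$. Since $\omega\le1$, the solution is unique in $-1<\rho<3$. For $^3$He this interval covers $0\le\sin^2\theta_W\le1/2$.

The true slope may vary with $T$. If it stays within $\delta\gamma$ of the value used in $w$, Eq. (15) shows that the number 4 in Eq. (16) changes by at most

$$4\,(1-\omega)\,\delta\gamma/\gamma .\tag{17}$$

This bound is measured by the experiment itself through $\omega$.

### B. Statistical analysis

We take the Dresden-II site, with 2.96 GW at 10.39 m [4], an exposure of 15 kg yr and a recoil threshold of 0.3 keV. The time is shared equally among the settings, and backgrounds are neglected. In each setting a fraction $P=0.8$ of the nuclei is in the chosen substate and the rest are unpolarized. Polarizations of this size have been reached in $^3$He gas [16].

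We assume errors of 1% on $P$ and 1.5% on $a$. The latter is meant to cover $\Delta s$, isospin breaking and radiative corrections. For $^3$He we also assume $\delta\gamma/\gamma=5\%$. The central value is $\sin^2\theta_W=0.2387$, and $N_{\rm ev}$ denotes the total number of recorded events.

For $^{11}$B, Poisson statistics at $P=1$ and Eq. (10) give

$$(\delta\mathcal A)^2=\frac{R_{J-1}+R_{-J}+\mathcal A^2R_J}{R_J^2},\qquad \frac{d\mathcal A}{d\lambda}=\frac{2(2J-1)(J+1-\lambda)}{(\lambda+J)^3}.\tag{18}$$

With $\lambda=-14.15$ and $\beta/\alpha=1.43$, the rates are $R_{3/2}:R_{1/2}:R_{-3/2}=160:191:249$, and $\mathcal A=-0.366$. It follows that $\delta\mathcal A=3.29/\sqrt{N_{\rm ev}}$ and $|d\mathcal A/d\sin^2\theta_W|=1.61$. Partial polarization reduces the rate differences by the factor $P$, so

$$\delta\sin^2\theta_W\simeq\frac{2.0}{P\sqrt{N_{\rm ev}}}\qquad(^{11}\text{B}).\tag{19}$$

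For $^3$He we have $\rho=0.779$ and $\omega=0.77$. Then $W_-/N_+=1.28$, and its logarithmic derivative with respect to $\sin^2\theta_W$ is $-8.3$.

Multiplied by $N_+$, Eq. (16) is linear in the counts. An $m=-1/2$ event has weight $w\le1$, and an $m=+1/2$ event has weight

$$g=\frac{(\rho-1)^2w+4}{(\rho+1)^2}\le1.28 .$$

After unfolding the polarization, no event has a weight above $1.28/P$ in magnitude. With $N_{\rm ev}=2.46\,N_+$, this gives

$$\delta\sin^2\theta_W\le\frac{0.30}{P\sqrt{N_{\rm ev}}}\qquad(^3\text{He}).\tag{20}$$

By Eq. (5), an error on $a$ contributes $(|Q_W|/2Z)\,\delta a/a$ for either target. For $^{11}$B an error on $P$ acts in the same way.

For $^3$He an error on $P$ rescales the difference of the two unfolded spectra $n_\pm$. It shifts the linear form of Eq. (16) by

$$\frac{\delta P}{2P}\int(w+g)(n_--n_+)\,dy\simeq0.55\,N_+\,\frac{\delta P}{P}.$$

Table I collects these contributions.

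| | $^{11}$B, Eq. (10) | $^3$He, Eq. (16) |
|---|---|---|
| $J$ | 3/2 | 1/2 |
| $Q_W$ | −2.887 | −0.455 |
| $a$ | +0.306 | −0.584 |
| $N_{\rm ev}$ | $3.1\times10^5$ | $2.6\times10^5$ |
| Statistics | 0.0046 | 0.0007 |
| Axial charge | 0.0043 | 0.0017 |
| Polarization | 0.0029 | 0.0005 |
| Flux | 0 | 0 |
| QF normalization | 0 | 0 |
| QF shape | 0 | 0.0014 |
| **Total** | **0.007** | **0.0024** |

*Table I. Inputs and projected $1\sigma$ errors on $\sin^2\theta_W$. The zeros hold at leading order; see the Appendix.*

The totals are about three and nine times smaller than the CONUS+ error. The $^3$He value is comparable to the percent-level forecasts for unpolarized detectors [8, 9], but requires neither their flux prediction nor their absolute calibration. By Sec. II B, both determinations are unaffected by unitarity violation.

We finally turn to NGIs. The second relation in Eq. (9) survives the addition of any term independent of $m$. This includes scalar and flavor-changing vector NGIs, spinless isotopes and unpolarized backgrounds. Since $\alpha>0$, the sign of $R_{J-1}-R_{-J}$ gives the sign of $b\,(2Q_W+C_V-b)$. It therefore selects one of the two bands of Ref. [3], and only the sign of $a$ is needed.

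This test can be made with germanium. For $^{73}$Ge one has $J=9/2$, $Q_W=-19.8$ and $a\simeq-0.44$ [17]. On the two bands,

$$\frac{R_{7/2}-R_{-9/2}}{R_{7/2}+R_{-9/2}}\simeq\frac{8Pb}{Q_W+C_V/2}=\pm3.2\% .\tag{21}$$

About $6\times10^3$ background-free events in an enriched crystal would separate them at $5\sigma$.

## IV. Conclusions

The dependence of the weak mixing angle on the quenching model, found in the Dresden-II analysis of Ref. [3], cannot be removed by collecting more data on spinless targets. It can be removed by polarizing the nuclei. For spin $J\ge1$, Eq. (10) gives the weak charge in units of the axial charge for every flux and every detector response. For spin 1/2 this is impossible, but the sum rule in Eq. (16) needs only the logarithmic slope of the response. The same rates are insensitive to unitarity violation and resolve the sign ambiguity of vector NGIs.

The method exchanges the flux and the QF for the nuclear axial charge and the polarization. It also requires a kilogram-scale polarized detector with a sub-keV threshold and low background, which has yet to be developed. The errors in Table I are therefore goals for such a detector, and the best measured reactor value remains that of CONUS+.

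## Appendix: Corrections and numerical inputs

**Weak magnetism.** The largest correction to Eq. (4) comes from the vector current $i\mu_W\,\mathbf J\times\mathbf q/(2Jm_p)$. For a mirror pair,

$$\mu_W=\tfrac12(\mu-\mu_{\rm mirror})-2\mu\sin^2\theta_W .$$

This gives $\mu_W=0.54$ for $^{11}$B and $-1.54$ for $^3$He, in nuclear magnetons.

Set $\phi=0$, $C=\cos\frac\theta2$ and $S=\sin\frac\theta2$. The lepton current is then $\xi'^\dagger\boldsymbol\sigma\xi=(S,iS,C)$, and $\mathbf q=2E_\nu S(-C,0,S)$. The vector multiplying $\mathbf J$ in the amplitude becomes

$$b\,\big(S(1-\eta x),\;iS(1-\eta),\;C(1-\eta x)\big),\qquad \eta=\frac{\mu_WE_\nu}{a\,m_p}.\tag{A1}$$

To first order, $b$ is replaced by $b(1-\eta x)$ in the first term of Eq. (4) and by $b[1-\eta(1+x)/2]$ in the second. For a nucleon this reproduces the known unpolarized correction [18].

For $J\ge1$ the second replacement is absorbed into $\beta$, so only the first affects Eq. (10). For $^{11}$B, $\langle E_\nu x\rangle\simeq1.6$ MeV gives a 0.3% change in $b$, or $0.001$ in $\sin^2\theta_W$.

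For $^3$He, neglecting the threshold, the ratio $R_-/R_+$ changes by $-1.3\langle\eta\rangle\simeq-1.2\%$, or $0.0014$ in $\sin^2\theta_W$. In both cases, knowing the mean energies to 20% leaves a residual error of at most $3\times10^{-4}$.

**Other effects.** The remaining recoil terms are of relative order $E_\nu/M\sim10^{-3}$ or less. We estimate form-factor differences and higher multipoles to be of similar size. Inelastic events must be vetoed or subtracted.

For an extended source and an isotropic response, let $\psi$ be the angle between the neutrino direction and the spin axis. Then $\langle m\rangle$ is multiplied by the source average of $\cos\psi$, and $\langle m^2\rangle-J(J+1)/3$ by that of $P_2(\cos\psi)$.

**Axial charges.** The isovector part of $a$ has magnitude $\frac12\rho_\beta\sqrt{J/(J+1)}$, where $\rho_\beta$ is the Gamow–Teller to Fermi mixing ratio of the mirror decay. We use $\rho_\beta=0.754$ for $^{11}$C and $2.10$ for tritium [19]. These give $+0.292$ for $^{11}$B and $-0.605$ for $^3$He.

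The isoscalar part is $-\frac12\Delta s\,\langle\sum\sigma_z\rangle$, with $\Delta s=-0.046$ [20]. The relation $\mu+\mu_{\rm mirror}\simeq J+0.38\langle\sum\sigma_z\rangle$ gives spin contents of $0.59$ and $0.92$. The isoscalar parts are then $+0.014$ and $+0.021$.

**Event numbers.** For the projections only, we approximate the spectrum by $2.2\,e^{-(E_\nu/E_0)^2}$ per MeV per fission, with $E_0=2.8$ MeV and 205 MeV released per fission. This gives a flux of $3.6\times10^{13}\,{\rm cm^{-2}s^{-1}}$ and $\langle E_\nu^2\rangle=3.92\ {\rm MeV}^2$.

For a threshold $T_1$, define $z=\sqrt{MT_1/2}/E_0$. Up to a common factor,

$$\int_{T_1}^\infty\!\alpha\,dT=\frac12\int_z^\infty\! du\,e^{-u^2}\Big(u-\frac{z^2}{u}\Big)^2,\qquad T_1\alpha(T_1)=z^2\!\int_z^\infty\! du\,e^{-u^2}\Big(1-\frac{z^2}{u^2}\Big),$$

$$T_1\!\int_{T_1}^\infty\!\alpha\,\frac{dT}{T}=z^2\!\int_z^\infty\! du\,e^{-u^2}\Big(2\ln\frac uz-1+\frac{z^2}{u^2}\Big).\tag{A2}$$

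Equation (14) gives $\int_{T_1}^\infty\beta\,dT=\int_{T_1}^\infty\alpha\,dT+T_1\alpha(T_1)$.

For $^{11}$B, $z=0.443$. The accepted fraction of $\int\alpha\,dT$ is 0.60, $\beta/\alpha=1.43$, and the rate is $2.1\times10^4$ events per kg yr.

For $^3$He, $z=0.232$. The accepted fraction is 0.85, $\beta/\alpha=1.15$, $\omega=0.77$, and the rate is $1.7\times10^4$ events per kg yr.

## References

1. D. Z. Freedman, Phys. Rev. D **9**, 1389 (1974).
2. D. Akimov *et al.* (COHERENT), Science **357**, 1123 (2017).
3. A. Majumdar, D. K. Papoulias, R. Srivastava and J. W. F. Valle, arXiv:2208.13262.
4. J. Colaresi *et al.*, Phys. Rev. Lett. **129**, 211802 (2022).
5. N. Ackermann *et al.* (CONUS+), arXiv:2610.37318.
6. M. Atzori Corona *et al.*, arXiv:2605.07975 and arXiv:2610.31254.
7. V. De Romeri, L. Duque, D. K. Papoulias, G. Sanchez Garcia and C. A. Ternes, arXiv:2605.27121.
8. G. Fernandez-Moroni *et al.*, JHEP **03** (2021) 186.
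9. L. J. Flores *et al.* (SBC), Phys. Rev. D **103**, L091301 (2021).
10. J. Liao, H. Liu and D. Marfatia, Phys. Rev. D **104**, 015005 (2021).
11. Y. Li, G. Herrera and P. Huber, arXiv:2502.12308.
12. A. Galindo-Uribarri, O. G. Miranda and G. Sanchez Garcia, arXiv:2011.10230.
13. T. W. Donnelly and A. S. Raskin, Ann. Phys. **169**, 247 (1986).
14. T. Franarin and M. Fairbairn, Phys. Rev. D **94**, 053004 (2016).
15. S. Centelles Chuliá, M. Lindner and T. Rink, arXiv:2512.09027.
16. T. R. Gentile, P. J. Nacher, B. Saam and T. G. Walker, Rev. Mod. Phys. **89**, 045004 (2017).
17. V. I. Dimitrov, J. Engel and S. Pittel, Phys. Rev. D **51**, R291 (1995).
18. C. J. Horowitz, Phys. Rev. D **65**, 043001 (2002).
19. N. Severijns *et al.*, Phys. Rev. C **107**, 015502 (2023).
20. C. Alexandrou *et al.*, Phys. Rev. D **102**, 054517 (2020).
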